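# Finite Noncommutative Principal Bundles over Quantum Tori are Affine

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

### 1.1 Why Coverings of Quantum Tori?

Wagner's thesis [Wa11] models a noncommutative principal (NCP) bundle by a dynamical system $(A,G,\alpha)$ and develops the theory for compact abelian $G$. It proposes a notion of finite covering (Section 8.5) and asks for a theory with non-abelian structure groups (Section 11.1). It also asks when the restriction map $q_*:\operatorname{der}_G(A)\to\operatorname{der}(A^G)$ is surjective (Section 11.3).

The first base space on which to test these questions is a simple smooth quantum torus $\mathbb T^n_\theta$. The closest earlier results are the following.

- For Diophantine $\theta$, every automorphism of $\mathbb T^n_\theta$ is affine up to an inner one ([Ell86], [CEGJ85]). This can fail for Liouville $\theta$ ([Ko90]).
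- Schwieger and Wagner [SW17] classify the coverings to which the gauge action is *assumed* to lift ergodically; their groups are abelian. Without this assumption they treat abelian groups over generic 2-tori. In [SW22] they give general lifting criteria in terms of factor systems.
- The $C^*$-completion is very flexible. It carries an outer action of $\operatorname{Rep}G$ for every finite group $G$ (Kitamura [Ki26]). For suitable $\theta$ it carries an action of the Haagerup fusion category (Evans–Jones [EJ24]).

### 1.2 Aim of this Paper

Throughout, $B:=\mathbb T^n_\theta$ with $\theta$ *nondegenerate*, i.e., $\theta k\notin\mathbb Z^n$ for $0\ne k\in\mathbb Z^n$. This is the condition for simplicity. No Diophantine condition is imposed.

Following [Wa11], a *covering* of $B$ consists of a unital $*$-subalgebra $A$ of a $C^*$-algebra and an action $\alpha$ of a finite group $G$ on $A$ by $*$-automorphisms, such that $A^G=B$ and the map
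$$A\otimes_BA\to\prod_{g\in G}A,\qquad a\otimes a'\mapsto(a\,\alpha_g(a'))_g$$
is bijective. It is *irreducible* if only the scalars in $A$ commute with $B$.

**Main Problem:** *Determine the structure of all coverings of $B$.*

**Question 1:** Which finite groups occur for irreducible coverings?

**Question 2:** Which derivations of $B$ lift to a given covering?

**Question 3:** Which finite quantum symmetries are compatible with the smooth structure?

We approach all three through one theorem on bimodules. Let $\delta_v$, $v\in V:=\mathbb R^n$, be the generators of the gauge action $\gamma$. We call a $B$-bimodule $E$ *affine with linear part* $\lambda\in\operatorname{GL}(V)$ if there are linear maps $\nabla_v:E\to E$ with
$$\nabla_v(a\xi b)=\delta_{\lambda v}(a)\xi b+a\nabla_v(\xi)b+a\xi\,\delta_v(b).$$
For Morita equivalences this condition appears in [EL07].

Given $\beta\in\operatorname{Aut}(B)$, let $E^\beta$ be $E$ with both actions composed with $\beta$. Let $B_\beta$ be $B$ with only the left action composed with $\beta$. Smooth bimodules and finite depth are defined in Section 2.

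**Theorem A (Linearization Theorem).** *Let $\mathcal C$ be the fusion category generated by a smooth $B$-bimodule of finite depth. Then the following assertions hold:*

*(a) There is one $\beta\in\operatorname{Aut}(B)$ such that $E^\beta$ is affine for every simple $E\in\mathcal C$.*

*(b) The linear parts form a finite group $\Gamma\subseteq\operatorname{GL}(V)$, the* point group, *and they define a $\Gamma$-grading of $\mathcal C$.*

*(c) If $E$ is simple with linear part $1$, then $E^\beta\cong B_{\gamma_t}$ for some $t\in V$.*

**Theorem B (Structure of coverings).** *Every covering $(A,G,\alpha)$ of $B$ has a finite point group $\Gamma\subseteq \operatorname{GL}(V)$ for which the following assertions hold:*

*(a) There are a $G$-invariant algebra grading $A=\bigoplus_{\lambda\in\Gamma}A_\lambda$ and $\beta\in\operatorname{Aut}(B)$ such that $A_\lambda^\beta$ is affine with linear part $\lambda$.*

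*(b) If the covering is irreducible, then $G$ is nilpotent of class at most two. More precisely, there is a central subgroup $Z$ such that $G/Z$ is abelian and $\widehat Z\cong\Gamma$.*

*(c) In the space of continuous derivations of $B$, the closure of the image of $q_*$ has codimension $n-\dim V^\Gamma$. For Diophantine $\theta$ the image is closed, so $q_*$ is surjective if and only if $\Gamma$ is trivial.*

Thus $S_3$ and the non-abelian simple groups never occur in (b). Class two does occur, over every irrational 2-torus (Example 6.1).

**Theorem C (Finite symmetries).** *The following assertions hold:*

*(a) A unitary fusion category acting on $B$ has a tensor functor to a group-graded extension of a pointed fusion category with abelian group. In particular, the Haagerup category does not act on $B$.*

*(b) Every finite subgroup of $\operatorname{Out}(B)$ is conjugate to one represented by affine automorphisms $U^k\mapsto\chi(k)U^{fk}$, with $f\in\operatorname{GL}_n(\mathbb Z)$ and $\chi(k)\in\mathbb T$.*

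### 1.3 Preliminaries and Notation

The algebra $B$ consists of the rapidly decreasing series in unitaries $U^k$, $k\in\mathbb Z^n$, with $U^kU^l=e^{\pi i\langle k,\theta l\rangle}U^{k+l}$. We put $U_a:=U^{\mathbf e_a}$ and
$$\gamma_t(U^k)=e^{i\langle t,k\rangle}U^k,\qquad\delta_v(U^k)=i\langle v,k\rangle U^k.$$
By nondegeneracy, the automorphisms $\operatorname{Ad}U^l$ form a dense subgroup of the gauge torus. Hence the canonical trace $\tau$ is the only state invariant under them, and the weak closure $M$ of $B$ is a $\mathrm{II}_1$ factor.

Each $\mathrm M_r(B)$ is closed under holomorphic functional calculus. Consequently, $*$-homomorphisms $B\to \mathrm M_r(B)$ are contractive for the $C^*$-norms, and they are continuous by the closed graph theorem. All automorphisms are $*$-automorphisms.

We fix a Euclidean norm on $V$ and use the dual norm for frequencies $k,m$. We put $\delta_j:=\delta_{v_j}$ for an orthonormal basis $v_1,\dots,v_n$. For $x\in \mathrm M_r(B)$ we write $\hat x(m)\in \mathrm M_r(\mathbb C)$ for the Fourier coefficients and $\|x\|$ for the operator norm. The norms
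$$\|x\|_s^2:=\sum_m(1+|m|)^{2s}\operatorname{tr}\big(\hat x(m)^*\hat x(m)\big)$$
define the Sobolev spaces $H^s$. In particular, $\|\cdot\|_0$ is the $L^2$-norm of $\operatorname{Tr}:=\operatorname{tr}\otimes\tau$. The symbol $O(t^{-\infty})$ means $O(t^{-N})$ for every $N$.

### 1.4 Outline

Section 2 introduces smooth bimodules. The proof of Theorem A then has to overcome two difficulties.

The first is that the linear part of a bimodule is an ergodic average, like the degree of a cocycle in [Fr00], and so is a priori only measurable. In Section 3 we show that finite depth makes it smooth. We use the exponential weights of Combes and Thomas [CT73].

The second is that the inner derivations are not closed for Liouville $\theta$, so averaging yields only approximately commuting invariant derivations. In Section 4 we correct them by Kuranishi's method [Ku65]. In Section 5 a Nakayama-type argument shows that the correction preserves invariance.

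Section 6 contains the proofs of Theorems B and C and an example. Section 7 discusses the hypotheses.

## 2 Smooth Bimodules

Here we fix our class of bimodules and check that coverings and fusion category actions belong to it.

**Definition 2.1 (Smooth bimodules).** A *smooth bimodule* is a $B$-bimodule $E$ with positive definite $B$-valued right and left inner products such that:

- (S1) $\langle b\xi,\eta\rangle_B=\langle\xi,b^*\eta\rangle_B$ and ${}_B\langle\xi b,\eta\rangle={}_B\langle\xi,\eta b^*\rangle$.
- (S2) There are finite *frames* $(\xi_i)$ and $(\eta_j)$, i.e., $\xi=\sum_i\xi_i\langle\xi_i,\xi\rangle_B=\sum_j{}_B\langle\xi,\eta_j\rangle\eta_j$ for all $\xi$.
- (S3) $\tau(\langle\xi,\eta\rangle_B)=\tau({}_B\langle\eta,\xi\rangle)=:(\xi,\eta)$.

These conditions pass to direct sums, to the conjugate $\overline E$ and to $E\otimes F:=E\otimes_BF$.

**Construction 2.2 (The matrix model).** A right frame identifies $E$ with $eB^r$ for a projection $e$. The left action becomes a unital $*$-homomorphism
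$$\varphi=\varphi_E:B\to N_E:=e\mathrm M_r(B)e.$$
We put $u^k:=\varphi(U^k)$ and $d(E):=\operatorname{Tr}e$. Then $\operatorname{Tr}\circ\varphi=d(E)\tau$, so $\varphi$ extends normally to a map from $M$ into $\mathcal N_E:=e\mathrm M_r(M)e$. Let $\mathcal I_E:=\varphi(B)'\cap\mathcal N_E$.

The bimodule $E\otimes F$ has the model $\varphi_F\circ\varphi_E$, with $\varphi_F$ applied entrywise. Uniqueness of $\tau$ gives
$$\operatorname{Tr}(y\,\varphi_F(x))=\operatorname{Tr}(y)\operatorname{Tr}(x)\qquad(x\in\mathcal N_E,\ y\in\mathcal I_F),\tag{2.1}$$
where $y$ acts diagonally.

By (S3), the map $\xi\otimes\overline\eta\mapsto\xi\eta^*$ identifies $E\otimes\overline E$ with $N_E$ and preserves $L^2$-norms. A left frame $(y_j)$ of this bimodule writes each $x\in N_E$ as
$$x=\sum_j\varphi(b_j)y_j,\qquad\sum_j\|b_j\|_0^2=\|x\|_0^2.\tag{2.2}$$
Hence $\varphi(M)\subseteq\mathcal N_E$ has finite index, and $\mathcal I_E$ is finite-dimensional ([Jo83]). The bimodule endomorphisms of $E$ form the $*$-subalgebra $\mathcal I_E\cap N_E$. So $E$ is a finite sum of simple bimodules.

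Let $R_E:B\to E\otimes\overline E\cong N_E$ be the map $\varphi$. Its adjoint is the bimodule map $\Phi_E:N_E\to B$, $\xi\eta^*\mapsto{}_B\langle\xi,\eta\rangle$, and
$$\tau(b\,\Phi_E(x))=\operatorname{Tr}(\varphi(b)x),\qquad\Phi_E(e)=d(E).\tag{2.3}$$
By (S2), $R_E$ and $R_{\overline E}$ solve the conjugate equations. Thus the smooth bimodules form a rigid $C^*$-tensor category ([NT13], Chapter 2).

**Definition 2.3 (Finite depth).** A smooth bimodule $E$ has *finite depth* if tensor products of copies of $E$ and $\overline E$ contain only finitely many simple bimodules up to isomorphism.

In this case $E$ generates a fusion category. The function $d$ is a positive character of its fusion ring, so it is the Frobenius–Perron dimension ([EGNO15], Proposition 3.3.6). In particular $d(\overline F)=d(F)$ in this category, and $(R_F,R_{\overline F})$ is a standard solution for simple $F$.

An *action* of a unitary fusion category on $B$ is a unitary tensor functor to the bimodules $eB^r$ given by unital $*$-homomorphisms $B\to e\mathrm M_r(B)e$. This is the smooth version of the definition in [EJ24]. No outerness is required.

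**Lemma 2.4 (Sources of finite depth).** *The following assertions hold:*

*(a) Every covering $A$ is a smooth bimodule of finite depth.*

*(b) The bimodules of an action of a unitary fusion category are smooth and of finite depth.*

**Proof.** (a) Let $P:A\to B$ be the average over $G$, and take the inner products $P(a^*a')$ and $P(aa'^*)$. There are $x_i,y_i\in A$ with $\sum_ix_i\alpha_g(y_i)=|G|\delta_{g,1}$, whence $a=\sum_ix_iP(y_ia)$. The usual orthogonalization by holomorphic functional calculus gives a right frame, and its adjoints form a left frame.

The trace of left multiplication by $a$ is a $G$-invariant trace on $A$, so it equals $d(A)\tau(P(a))$. This proves (S3). Finally, $\overline A\cong A$ and $A\otimes A\cong A^{\oplus|G|}$.

(b) Let $E$ be the image of an object $X$, and let $R:B\to E\otimes E'$ come from a standard solution for $X$. Put $\Phi'(x):=R^*(x\otimes1)R$. By the conjugate equations, $\Phi'(\xi\eta^*)$ is a left inner product satisfying (S1) and (S2), cf. [KPW04].

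The positive functional $\tau\circ\Phi'$ is invariant under all $\operatorname{Ad}u^k$. It is dominated by a multiple of $\operatorname{Tr}\circ\varphi_{E'}=d(E')\operatorname{Tr}$. Hence it equals $\operatorname{Tr}(h_X\,\cdot)$ for some $0\le h_X\in\mathcal I_E$.

Standard solutions are compatible with sums and tensor products. So $h_{X\oplus Y}=h_X\oplus h_Y$ and $h_{X\otimes Y}=h_Y\varphi_F(h_X)$, where $F$ is the image of $Y$. By (2.1), the functions $X\mapsto\operatorname{Tr}(h_X^j)$, $j=0,1,2$, are positive characters of the fusion ring. They therefore coincide, and $\operatorname{Tr}((h_X-e)^2)=0$. This is (S3).

Finite depth holds because each of the finitely many simple objects is sent to a finite sum of simple bimodules. ∎

## 3 The Linear Part of a Bimodule

We attach a finite set of linear maps to every smooth bimodule. We then show that, in finite depth, this set decomposes the bimodule smoothly.

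### 3.1 The Measurable Linear Part

Define self-adjoint elements $c_v(k):=-iu^{-k}\delta_v(u^k)e\in N_E$. They satisfy
$$c_v(k+l)=u^{-l}c_v(k)u^l+c_v(l),\qquad\delta_v(u^k)=iu^kc_v(k)+\delta_v(e)u^k+u^k\delta_v(e).\tag{3.1}$$
In particular $\|c_v(k)\|\le C|v||k|$. Let $\Pi:\mathcal N_E\to\mathcal I_E$ be the trace preserving expectation. Then $\ell_v(k):=\Pi c_v(k)$ is linear in $v$ and additive in $k$.

**Proposition 3.1.** *There are a finite set $\operatorname{Sp}(E)\subseteq\operatorname{End}(V)$ and nonzero projections $p_\lambda\in\mathcal I_E$ with sum $e$ such that*
$$\ell_v(k)=\sum_{\lambda\in\operatorname{Sp}(E)}\langle\lambda v,k\rangle p_\lambda,\qquad\|c_v(k)-\ell_v(k)\|_0=o(|k|).$$

**Proof.** (i) Let $w$ be the average of $c_v(l)$ over a box in $\mathbb Z^n$. By (3.1), the cocycle $c_v(k)+u^{-k}wu^k-w$ is the average of $u^{-l}c_v(k)u^l$ over that box. For a large box, the mean ergodic theorem makes it $L^2$-close to $\ell_v$ on the generators. It is then within $\varepsilon|k|$ of $\ell_v(k)$ for all $k$, which proves the estimate.

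(ii) Put $D(y):=e\delta_v(y)e$. For $x\in\mathcal I_E$ and $y\in N_E$ we have
$$\operatorname{Tr}\big(xD(u^kyu^{-k})\big)=\operatorname{Tr}(xDy)+i\operatorname{Tr}\big(x[c_v(k),y]\big).$$
Here $\|D(u^kyu^{-k})\|=O(|k|)$. If $x$ is replaced by an element of $N_E$, the left side stays bounded, by integration by parts. Approximating $x$ in $L^2$, we see that the left side is $o(|k|)$.

Therefore $\operatorname{Tr}(x[\ell_v(k),y])=0$ for all $y$, so $\ell_v(k)$ is central in $\mathcal I_E$. Let the $p_\lambda$ be the joint spectral projections of the $\ell_v(k)$. ∎

Changing the frame changes $c_v$ by a bounded coboundary. So $\operatorname{Sp}(E)$ is an invariant of $E$, and $\operatorname{Sp}(E\oplus F)=\operatorname{Sp}(E)\cup\operatorname{Sp}(F)$.

### 3.2 Localization of Frequencies

For $k\in\mathbb R^n$ let $Q_E(k)$ be the convex hull of the points $\lambda^Tk$, $\lambda\in\operatorname{Sp}(E)$. Its support function is $h_v(k):=\max_\lambda\langle\lambda v,k\rangle$. Spectra are taken in $N_E$.

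**Lemma 3.2.** *For each $k\in\mathbb Z^n$, uniformly for $|v|=1$,*
$$\limsup_{N\to\infty}\tfrac1N\max\operatorname{spec}c_v(Nk)\le h_v(k).$$

**Proof.** The element $c_v(Nk)$ is a Birkhoff sum of $c_v(k)$ for $\operatorname{Ad}u^{-k}$. By the Krylov–Bogolyubov argument, the left side equals $\omega(c_v(k))$ for an $\operatorname{Ad}u^k$-invariant state $\omega$ on the $C^*$-closure of $N_E$. By (3.1),
$$u^{-l}c_v(k)u^l-c_v(k)=u^{-k}c_v(l)u^k-c_v(l).$$
So we may average $\omega$ over $\mathbb Z^n$ without changing $\omega(c_v(k))$.

Now $\omega\circ\varphi=\tau$. Equation (2.2) and the Cauchy–Schwarz inequality give $|\omega(x)|\le C\|x\|_0$. Thus $\omega$ extends to an $L^2$-continuous invariant state of $\mathcal N_E$, and $\omega=\omega\circ\Pi$. It follows that $\omega(c_v(k))=\omega(\ell_v(k))\le h_v(k)$.

Uniformity holds because all the functions involved are uniformly Lipschitz in $v$. ∎

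**Proposition 3.3 (Localization).** *Put $t:=|k|+|m|$. For every $\varepsilon>0$ we have $\widehat{u^k}(m)=O(t^{-\infty})$ on the set of pairs with*
$$\operatorname{dist}(m,Q_E(k))+\operatorname{dist}(k,Q_{\overline E}(m))\ge2\varepsilon t.$$
*In particular, this decay holds outside a region of the form $C^{-1}|k|\le|m|\le C|k|$.*

**Proof.** In (i) and (ii) we assume $\operatorname{dist}(m,Q_E(k))\ge\varepsilon t$. Choose a unit vector $v$ with $\langle v,m\rangle-h_v(k)\ge\varepsilon t$.

(i) Put $a_v(l):=\max\operatorname{spec}c_v(l)+2\|\delta_ve\|$. Given $\varepsilon_1>0$, choose a finite set of lattice vectors whose directions are $\varepsilon_1$-dense. After replacing them by large multiples, Lemma 3.2 gives $a_v(l)\le h_v(l)+\varepsilon_1|l|$ for these $l$ and all unit $v$.

Write $k=Nl+k'$ with such an $l$, with $N|l|\le|k|$ and with $|k'|\le\varepsilon_1|k|+O(1)$. Expand $k'$ in the vectors $\pm\mathbf e_a$. Then $k=\sum_il_i$ is a sum of $O(t)$ vectors from a fixed finite set, and
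$$\sum_ia_v(l_i)\le h_v(k)+C_0\varepsilon_1|k|+O(1),$$
where $C_0$ does not depend on $\varepsilon_1$. Fix $\varepsilon_1$ with $C_0\varepsilon_1\le\varepsilon/2$.

(ii) Up to a phase, $u^k=\prod_iu^{l_i}$. Let $w_i$ be the part of the Fourier series of $u^{l_i}$ with frequencies of length at most $\sqrt t$. Replacing each factor by $w_i$ changes the product by $O(t^{-\infty})$ in norm.

Put $s:=t^{-1/2}$, and let $\rho$ be the algebra automorphism $U^l\mapsto e^{s\langle v,l\rangle}U^l$ of the trigonometric polynomials. Taylor's formula gives $\rho(w_i)=u^{l_i}-is\delta_v(u^{l_i})+O(1/t)$. By (3.1), for large $t$,
$$\|\rho(w_i)\|\le\|e+sc_v(l_i)\|+2s\|\delta_ve\|+O(1/t)=1+sa_v(l_i)+O(1/t).$$
Hence the $m$-th Fourier coefficient of $\prod_iw_i$ has norm at most
$$C\exp\Big(s\sum_ia_v(l_i)-s\langle v,m\rangle\Big)\le C'e^{-\varepsilon\sqrt t/2}.$$

(iii) The entries of $\widehat{u^k}(m)$ are the numbers $(\xi U^m,U^k\eta)$ for frame vectors $\xi,\eta$. Since $\varepsilon$ is arbitrary, the decay extends to all $\xi,\eta\in E$. Indeed, passing from $u^k$ to $\xi^*u^k\eta$ is a convolution with rapidly decreasing sequences.

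By (S3) we have $(\xi U^m,U^k\eta)_E=(U^m\overline\eta,\overline\xi U^k)_{\overline E}$. Applying the result to $\overline E$ therefore covers the case $\operatorname{dist}(k,Q_{\overline E}(m))\ge\varepsilon t$. ∎

**Corollary 3.4.** *The map $\Phi_E$ is bounded for each norm $\|\cdot\|_s$, $s\ge0$.*

**Proof.** By (2.3), $\Phi_E$ is $L^2$-bounded, and its matrix in the Fourier bases has the entries $\widehat{u^k}(m)^*$. Split both sides into dyadic frequency blocks. By Proposition 3.3, the block with indices $a,b$ has norm $O((2^{\max(a,b)})^{-\infty})$ unless $|a-b|$ is bounded. Schur's test gives the claim. ∎

### 3.3 The Chain Rule and the Splitting Theorem

**Proposition 3.5.** *For smooth bimodules $E,F$ the following assertions hold:*

*(a) $\operatorname{Sp}(E)\subseteq\operatorname{GL}(V)$.*

*(b) $\operatorname{Sp}(E\otimes F)=\operatorname{Sp}(E)\operatorname{Sp}(F)$.*

**Proof.** (a) Suppose that $\lambda^T$ vanishes on a line, and let $k\to\infty$ at bounded distance from it. By (3.1) and Proposition 3.1, $\|\delta_j(u^k)p_\lambda\|_0=o(|k|)$. For $y\in N_E$ this gives
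$$\sum_j\|\delta_j(u^ky)\|_0\le C|k|\,\|y-p_\lambda\|_0+o(|k|).$$
By Proposition 3.3, the left side is at least $c|k|(\|y\|_0-o(1))$. The constants $c,C>0$ do not depend on $y$. Letting $y\to p_\lambda$ in $L^2$ gives a contradiction.

(b) Write $\psi:=\varphi_F$ and $f:=\psi(1)$, and let $q_\mu$ be the projections of Proposition 3.1 for $F$. The map
$$\Theta(b):=f\delta_v(\psi(b))f-\sum_\mu q_\mu\psi(\delta_{\mu v}b)$$
is a continuous $\psi$-derivation $B\to\mathcal N_F$. Its cocycle $g(l):=\Theta(U^l)\psi(U^{-l})$ satisfies $\|g(l)\|_0=o(|l|)$.

(i) Let $z\in B$ have frequencies in $[-L,L]^n$, with $L\in\mathbb N$. Put $\rho(l):=L^{-n}\prod_a(1-|l_a|/L)_+$ and $w:=\sum_l\rho(l)g(l)$. Averaging the cocycle identity against $\rho$ gives
$$\Theta(z)=\sum_{|l|_\infty<2L}g(l)\psi(z_l)-\psi(z)w,\qquad z_l:=\sum_k\rho(l-k)\hat z(k)U^k.$$
Since $\rho$ is the Fourier transform of a positive measure of mass $L^{-n}$, we have $\|z_l\|\le L^{-n}\|z\|$. Therefore $\|\Theta(z)\|_0\le o(L)\|z\|$.

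(ii) By Proposition 3.3, the entries of $u^k=\varphi_E(U^k)$ have frequencies $O(|k|)$, up to an error $O(|k|^{-\infty})$ in every $H^s$. So (i) gives $\|\Theta(u^k)\|_0=o(|k|)$. Consequently, in $L^2$,
$$c_v^{E\otimes F}(k)=\sum_\mu q_\mu\psi(c^E_{\mu v}(k))+o(|k|)=\sum_{\lambda,\mu}\langle\lambda\mu v,k\rangle\,q_\mu\psi(p_\lambda)+o(|k|).$$
The projections $q_\mu\psi(p_\lambda)$ are mutually orthogonal, and they are nonzero by (2.1). ∎

**Theorem 3.6 (Splitting Theorem).** *Let $\mathcal C$ be as in Theorem A. Then $\Gamma:=\bigcup_{E\in\mathcal C}\operatorname{Sp}(E)$ is a finite group, and $p_\lambda\in N_E$ for all $E\in\mathcal C$. In particular, $\operatorname{Sp}(E)$ is a single point $\lambda_E$ if $E$ is simple, and $E\mapsto\lambda_E$ is a $\Gamma$-grading.*

**Proof.** (i) By Proposition 3.5, $\Gamma$ is a finite subsemigroup of $\operatorname{GL}(V)$, hence a group. *From now on the Euclidean norm is chosen $\Gamma$-invariant.*

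If $m\in Q_E(k)$ and $k\in Q_{\overline E}(m)$, then $|m|\le|k|\le|m|$. Strict convexity of the ball forces $m=\lambda^Tk$ for some $\lambda\in\operatorname{Sp}(E)$. By homogeneity and compactness, Proposition 3.3 therefore gives
$$\widehat{u^k}(m)=O(t^{-\infty})\qquad\text{whenever}\quad\min_\lambda|m-\lambda^Tk|\ge\varepsilon t.\tag{3.2}$$

(ii) Choose $k\in\mathbb Z^n$ for which the points $\lambda^Tk$ are distinct, say at mutual distance greater than $4r$. Let $x_\lambda(N)$ be the part of the Fourier series of $u^{Nk}$ within distance $rN$ of $N\lambda^Tk$.

In this step all errors are $O(N^{-\infty})$ in every $H^s$. By (3.2), up to such errors, $u^{Nk}=\sum_\lambda x_\lambda(N)$, and $x_\lambda(N)$ is supported within $\varepsilon N$ of $N\lambda^Tk$ for every $\varepsilon>0$. Multiplication by the fixed smooth matrix $u^k$ preserves this concentration. Comparing the two sides of $u^{(N+1)k}=u^ku^{Nk}$, we obtain
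$$x_\lambda(N+1)=u^kx_\lambda(N)+O(N^{-\infty}).$$
The Sobolev norms of $u^{-Nk}$ grow polynomially. So $u^{-Nk}x_\lambda(N)$ converges in $\mathrm M_r(B)$ to some element $x_\lambda$.

(iii) The concentration also gives $-i\delta_v(u^{Nk})=N\sum_\lambda\langle\lambda v,k\rangle x_\lambda(N)+o(N)$ in $L^2$. Therefore
$$\ell_v(k)=\lim_N\tfrac1Nc_v(Nk)=\sum_\lambda\langle\lambda v,k\rangle x_\lambda e$$
lies in $N_E$. Choose $v$ such that the numbers $\langle\lambda v,k\rangle$ are distinct. Then each $p_\lambda$ is a polynomial in $\ell_v(k)$. The grading property follows from Proposition 3.5 (b). ∎

## 4 Commuting Derivations near the Gauge Action

This section concerns $B$ alone. We deform derivations close to the $\delta_j$ into commuting ones, and we show that the latter are conjugate to the $\delta_j$.

Let $\mathfrak d$ be the Lie algebra of continuous derivations of $B$, and let $\mathfrak i$ be the ideal of inner ones. For $D\in\mathfrak d$ put $D^{(a)}:=D(U_a)U_a^*$ and $\|D\|_s^2:=\sum_a\|D^{(a)}\|_s^2$. The Fourier expansion of $D$ under conjugation by $\gamma$ reads
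$$D=\delta_{\operatorname{mean}(D)}+\sum_{m\ne0}\operatorname{ad}(h_mU^m),\qquad\operatorname{mean}(D)\in V_{\mathbb C},\ h_m\in\mathbb C\tag{4.1}$$
([BEJ84]). Indeed, the $m$-th component is a cocycle of $\mathbb Z^n$ with coefficients in a nontrivial character, and hence a coboundary. We note three consequences.

- The derivations of mean zero form the closure $\mathfrak d_0$ of $\mathfrak i$, and $[\mathfrak d,\mathfrak d]\subseteq\mathfrak d_0$.
- We have $\tau\circ D=0$ and $\tau(U^{-k}DU^k)=i\langle\operatorname{mean}(D),k\rangle$.
- An element of $\mathfrak d_0$ is inner if and only if $(h_m)$ decreases rapidly. This is automatic if $\theta$ is *Diophantine*, i.e., if $\operatorname{dist}(\theta m,\mathbb Z^n)^{-1}$ grows at most polynomially.

We fix an integer $\sigma>n/2+1$.

**Lemma 4.1.** *For $s\ge0$ the following estimates hold, with $C$ independent of $s$:*
$$\|Dz\|_s\le C\|D\|_\sigma\|z\|_{s+1}+C_s\min\big(\|D\|_s\|z\|_\sigma,\ \|D\|_{s+\sigma-1}\|z\|_1\big),\tag{4.2}$$
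$$\begin{aligned}\|[D,D']\|_s\le{}&C\big(\|D\|_\sigma\|D'\|_{s+1}+\|D\|_{s+1}\|D'\|_\sigma\big)\\&+C_s\big(\|D\|_\sigma\|D'\|_s+\|D\|_s\|D'\|_\sigma\big).\end{aligned}\tag{4.3}$$

**Proof.** The element $D(U^k)U^{-k}$ is a sum of $O(|k|)$ terms $\pm\gamma_t(D^{(a)})$. With $f(m):=\sum_a|\widehat{D^{(a)}}(m)|$ we get
$$|\widehat{Dz}(l)|\le C\sum_kf(l-k)\,|k|\,|\hat z(k)|.$$
Now use $(1+|k+m|)^s\le2(1+|k|)^s+C_s(1+|m|)^s$ and Young's inequality, together with $\|\hat x\|_{\ell^1}\le C\|x\|_{\sigma-1}$. This proves (4.2).

The same argument gives $\|xy\|_s\le C_s(\|x\|_s\|y\|_\sigma+\|x\|_\sigma\|y\|_s)$. Then (4.3) follows from
$$[D,D']^{(a)}=D(D'^{(a)})-D'(D^{(a)})+[D'^{(a)},D^{(a)}].\qquad∎$$

On $\mathfrak d_0$ put $\partial_j:=[\delta_j,\cdot\,]$ and $S_j:=\partial_j(\sum_i\partial_i^2)^{-1}$. These are commuting Fourier multipliers which preserve $\mathfrak i$ and the $*$-derivations. They satisfy $\sum_j\partial_jS_j=1$ and $S_i\partial_j=S_j\partial_i$. Moreover $\|S_jD\|_s\le C\|D\|_{s-1}$, with $C$ independent of $s$.

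**Proposition 4.2 (Flattening).** *Let $X_j=\delta_j+\eta_j$ with $*$-derivations $\eta_j\in\mathfrak d_0$. If $\|\eta\|_\sigma$ is small enough, there are $*$-derivations $y_j\in\mathfrak d_0$ with $\|y\|_\sigma\le C\|\eta\|_\sigma$ such that $Y_j:=\delta_j+y_j$ satisfy*
$$[Y_i,Y_j]=0,\qquad\sum_i[X_i,Y_i]=0.$$

**Proof.** (i) Consider the fixed point equation
$$y_j=\Psi(y)_j:=S_j\sum_i\big(\partial_i\eta_i-[\eta_i,y_i]\big)-\sum_iS_i[y_i,y_j].$$
By (4.3), $\Psi$ is a $\|\cdot\|_\sigma$-contraction of a ball of radius $C\|\eta\|_\sigma$. The leading constants are independent of $s$. So on this ball, for all $s\ge\sigma+1$,
$$\|\Psi(y)\|_s\le\tfrac12\|y\|_s+C_s(\|y\|_{s-1}+\|\eta\|_s).$$
By induction on $s$, the iterates of $0$ are bounded in every norm. By interpolation they converge in every norm to a solution $y$, which consists of $*$-derivations in $\mathfrak d_0$.

(ii) Put $K_{ij}:=[Y_i,Y_j]=\partial_iy_j-\partial_jy_i+[y_i,y_j]$ and $g:=\sum_i[X_i,Y_i]$. The fixed point equation says that $\sum_iS_iK_{ij}+S_jg=0$. Applying $\partial_j$ and summing gives $g=0$, and hence $\sum_iS_iK_{ij}=0$.

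Now apply $S_i$ to the Jacobi identity for $Y_i,Y_j,Y_l$ and sum over $i$. This gives
$$K_{jl}=-\sum_iS_i\big([y_i,K_{jl}]+[y_j,K_{li}]+[y_l,K_{ij}]\big).$$
Thus $\|K\|_\sigma\le C\|y\|_\sigma\|K\|_\sigma$, and so $K=0$. ∎

**Proposition 4.3 (Local rigidity of the gauge action).** *Let $Y_j=\delta_j+y_j$ be commuting $*$-derivations with $y_j\in\mathfrak d_0$. If $\varepsilon:=\|y\|_\sigma$ is small enough, then $Y_j=\beta\delta_j\beta^{-1}$ for some $\beta\in\operatorname{Aut}(B)$.*

**Proof.** We extend $Y$ linearly to $Y_v$, $v\in V$, and argue in four steps.

(i) The $Y_j$ are skew-symmetric on $H^0$. Put $\Delta_Y:=-\sum Y_j^2$ and $\Delta:=-\sum\delta_j^2$. By (4.2),
$$\|(\Delta_Y-\Delta)z\|_s\le C\varepsilon\|z\|_{s+2}+C_{s,y}\|z\|_2,$$
and the last term can be omitted for $s=0$. So $\Delta_Y$ is self-adjoint on $H^2$, with compact resolvent.

By interpolation, for each $s$ the map $\mu+\Delta_Y:H^{s+2}\to H^s$ is invertible when $\mu$ is large. Hence the domain of $\Delta_Y^r$ is $H^{2r}$, and $B$ is the intersection of these domains. In particular, $H^0$ has an orthonormal basis of joint eigenvectors $W\in B$, with $Y_vW=i\langle v,\kappa\rangle W$.

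(ii) Since $y_j(1)=0$, estimate (4.2) shows that the quadratic forms of $\Delta_Y$ and $\Delta$ agree up to factors $1+O(\varepsilon)$. So $\ker\Delta_Y=\mathbb C$.

We now argue as for ergodic torus actions. The elements $W^*W$ and $WW^*$ are scalars, so we may take $W$ unitary. The joint eigenvalues $\kappa$ are then simple and form a discrete group $\Lambda$. By the min-max principle, $\Lambda$ is a lattice of covolume $1+O(\varepsilon)$ whose nonzero vectors have length at least some fixed $c>0$.

(iii) We have $\|Y_jU_a-i\langle v_j,\mathbf e_a\rangle U_a\|_0=O(\varepsilon)$. So there is a unitary eigenvector $W_a$ with eigenvalue $\kappa_a=\mathbf e_a+O(\varepsilon)$ and $\|W_a-U_a\|_0=O(\varepsilon)$.

The eigenvalue equation and (4.2) give $\|W_a\|_\sigma\le C\|W_a\|_{\sigma-1}$. By interpolation, $\|W_a\|_\sigma$ is bounded, and then $\|W_a-U_a\|\le C\|W_a-U_a\|_{\sigma-1}\to0$ as $\varepsilon\to0$. Write $W_a=e^{ih_a}U_a$ with small self-adjoint $h_a\in B$. Then
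$$i\langle v,\kappa_a\rangle=\tau(W_a^*Y_vW_a)=\tau(U_a^*Y_vU_a)+i\tau(Y_vh_a)=i\langle v,\mathbf e_a\rangle.$$
Hence $\mathbb Z^n\subseteq\Lambda$, and the covolume forces $\Lambda=\mathbb Z^n$.

(iv) Let $Z(t)$, $0\le t\le1$, be the multiplicative commutator of $e^{ith_a}U_a$ and $e^{ith_b}U_b$, divided by its scalar value at $t=0$. It stays close to $1$, and the trace property gives $\frac d{dt}\tau(\log Z)=\tau(Z^{-1}\dot Z)=0$. By (ii), $Z(1)$ is a scalar. Hence $Z(1)=1$.

So the $W_a$ satisfy the relations of the $U_a$. The assignment $U_a\mapsto W_a$ maps the $U^k$ onto an orthonormal eigenbasis, with $U^k$ going to eigenvalue $k$. By (i), $B$ consists precisely of the rapidly decreasing series in this basis. This defines $\beta$. ∎

## 5 Proof of the Linearization Theorem

Let $\mathcal C$, $\Gamma$ and $\lambda_E$ be as in Theorem 3.6. We first construct an operator which averages derivations over $\mathcal C$. We then apply the results of Section 4 to the averaged gauge action. The sign $\equiv$ denotes equality modulo inner derivations.

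### 5.1 Transport of Derivations

A *connection over* $D\in\mathfrak d$ on $E$ is a linear map with $\nabla(\xi b)=\nabla(\xi)b+\xi D(b)$. It defines a derivation $b\mapsto[\nabla,\varphi(b)]$ from $B$ to $N_E$. Two connections differ by an element of $N_E$, so this derivation is unique up to $\equiv$. For $\nabla=eD$ it is
$$\Omega_E(D)(b):=eD(\varphi(b))e.$$
We put $T_ED:=\Phi_E\circ\Omega_E(D)\in\mathfrak d$.

We write $D'\sim_ED$ if $\Omega_E(D)\equiv\varphi\circ D'$. Equivalently, some connection over $D$ satisfies $[\nabla,\varphi(b)]=\varphi(D'b)$. This relation is compatible with linear combinations and brackets, and it depends only on the classes of $D,D'$ modulo $\mathfrak i$.

**Lemma 5.1.** *For simple $E\in\mathcal C$ the following assertions hold:*

*(a) $T_E$ preserves $*$-derivations and is bounded for $\|\cdot\|_s$, $s\ge\sigma$. Moreover $T_E(\operatorname{ad}h)=\operatorname{ad}\Phi_E(ehe)$.*

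*(b) $\operatorname{mean}(T_ED)=d(E)\lambda_E\operatorname{mean}(D)$.*

*(c) If $D'\sim_ED$, then $T_ED\equiv d(E)D'$, and $T_E[D,D_1]\equiv[D',T_ED_1]$ for all $D_1\in\mathfrak d$.*

**Proof.** (a) Boundedness follows from Corollary 3.4 and from (4.2), applied to the fixed entries of the $\varphi(U_a)$. The rest is immediate from the definition.

(b) By (a), $T_E$ preserves $\mathfrak d_0$. By (2.3),
$$\tau\big(U^{-k}(T_E\delta_v)(U^k)\big)=i\operatorname{Tr}c_v(k)=i\,d(E)\langle\lambda_Ev,k\rangle.$$

(c) The first claim follows from $\Phi_E\circ\varphi=d(E)\operatorname{id}$. Let $\nabla$ implement $D'\sim_ED$. Then
$$y\mapsto\Phi_E([\nabla,y])-D'\Phi_E(y)$$
is a bimodule map $N_E\cong E\otimes\overline E\to B$. Since $E$ is simple, it is a multiple of $\Phi_E$. It vanishes at $y=e$, so it is zero.

If $\nabla_1$ is a connection over $D_1$, then $[\nabla,\nabla_1]$ is a connection over $[D,D_1]$, and
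$$[[\nabla,\nabla_1],\varphi(b)]=[\nabla,[\nabla_1,\varphi(b)]]-[\nabla_1,\varphi(D'b)].$$
Applying $\Phi_E$ proves the second claim. ∎

### 5.2 The Averaging Operator

Let $\mathfrak g^p$ be the space of $p$-linear maps $V^p\to\mathfrak d$. We call $x\in\mathfrak g^p$ *invariant* if $x(\lambda_E\mathbf v)\sim_Ex(\mathbf v)$ for all $\mathbf v\in V^p$ and all simple $E\in\mathcal C$.

For $x,y\in\mathfrak g^1$ we define $[x,y]\in\mathfrak g^2$ by $(v,w)\mapsto[x(v),y(w)]$. It is invariant if $x$ and $y$ are. With sums running over the simple objects of $\mathcal C$ and $|\mathcal C|:=\sum_Fd(F)^2$, we put
$$(Tx)(\mathbf v):=\frac1{|\mathcal C|}\sum_Fd(F)\,T_F\big(x(\lambda_F^{-1}\mathbf v)\big).$$

**Proposition 5.2 (Averaging).** *The following assertions hold:*

*(a) $Tx$ is invariant for every $x$.*

*(b) If $x$ is invariant, then $Tx\equiv x$.*

*(c) If $x\in\mathfrak g^1$ is invariant, then $T[x,y]\equiv[x,Ty]$ and $T[y,x]\equiv[Ty,x]$ for all $y\in\mathfrak g^1$.*

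*(d) $T$ commutes with the contraction $\mathfrak g^2\to\mathfrak g^0$, $z\mapsto\sum_jz(v_j,v_j)$.*

**Proof.** Parts (b) and (c) follow from Lemma 5.1 (c). Part (d) holds because $\Gamma$ is orthogonal. Part (a) is a version of the handle-slide identity for fusion categories, and we prove it in two steps. Fix a simple $E$.

(i) Let $\operatorname{id}\otimes\Phi_F:N_{E\otimes F}\to N_E$ be $\Phi_F$ applied entrywise. Checking on rank one operators shows that it is the partial trace $y\mapsto(1\otimes R_F^*)(y\otimes1)(1\otimes R_F)$.

For simple $F,H$ let $w$ run through a basis of $\operatorname{Hom}(H,E\otimes F)$ consisting of isometries with orthogonal ranges. Put
$$\tilde w:=(1_{\overline H\otimes E}\otimes R_F^*)(1_{\overline H}\otimes w\otimes1_{\overline F})(R_{\overline H}\otimes1_{\overline F}):\ \overline F\to\overline H\otimes E.$$
Frobenius reciprocity preserves the inner products defined by the categorical trace. Hence $\sum_{F,w}d(F)\tilde w\tilde w^*=d(H)1$ for each $H$. By the conjugate equations, for $y\in N_H$,
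$$(\operatorname{id}\otimes\Phi_F)(wyw^*)=(R_H^*\otimes1_E)(y\otimes\tilde w\tilde w^*)(R_H\otimes1_E).$$
Summing over $F$ and $w$ gives
$$\sum_{F,w}d(F)(\operatorname{id}\otimes\Phi_F)(wyw^*)=d(H)\,\varphi_E(\Phi_H(y)).\tag{5.1}$$

(ii) In the matrix models we have $\Omega_E(T_FD)=(\operatorname{id}\otimes\Phi_F)\circ\Omega_{E\otimes F}(D)$. Using a direct sum of connections, we also have $\Omega_{E\otimes F}(D)\equiv\sum_{H,w}w\,\Omega_H(D)\,w^*$. Whenever $H\subseteq E\otimes F$, the grading gives $\lambda_F^{-1}=\lambda_H^{-1}\lambda_E$. So (5.1) yields
$$\Omega_E\big((Tx)(\mathbf v)\big)\equiv\frac1{|\mathcal C|}\sum_Hd(H)\,\varphi_E\circ T_H\big(x(\lambda_H^{-1}\lambda_E\mathbf v)\big)=\varphi_E\circ(Tx)(\lambda_E\mathbf v).\qquad∎$$

### 5.3 An Invariant Gauge Action

**Theorem 5.3.** *There is $\beta\in\operatorname{Aut}(B)$ such that $Y_v:=\beta\delta_v\beta^{-1}$ has mean $v$ and $Y\in\mathfrak g^1$ is invariant.*

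**Proof.** We shall use the following remark twice. Modulo $\mathfrak i$, an element of $\mathfrak d_0$ can be made arbitrarily small in any given norm $\|\cdot\|_s$. It suffices to remove finitely many terms from (4.1). This can be done so that $*$-derivations remain $*$-derivations.

(i) By Lemma 5.1 (b), $T\delta-\delta$ takes values in $\mathfrak d_0$. By the remark and Proposition 5.2 (a), there is an invariant $X=\delta+\eta$ with $\|\eta\|_\sigma$ as small as we please. Propositions 4.2 and 4.3 provide $Y=\beta\delta\beta^{-1}$ with $\operatorname{mean}(Y_v)=v$ and
$$[Y,Y]=0,\qquad\sum_i[X_i,Y_i]=0.$$
Put $Z:=TY=\delta+z$ and $x:=Y-Z$. Then $Z$ is invariant, $Tx\equiv0$, and $x$ and $z$ take values in $\mathfrak d_0$. It remains to prove that $x\equiv0$.

(ii) Apply $T$ to $[Z+x,Z+x]=0$. Proposition 5.2 gives $[Z,Z]+T[x,x]\equiv0$, and hence
$$[Z,x]+[x,Z]\equiv(T-1)[x,x].$$
Applying $T$ to $\sum_i[X_i,Y_i]=0$ gives $\sum_i[X_i,Z_i]\equiv0$, and hence $\sum_i[X_i,x_i]\equiv0$. In coordinates,
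$$\partial_ix_j-\partial_jx_i\equiv[z_j,x_i]-[z_i,x_j]+((T-1)[x,x])_{ij},\qquad\sum_i\partial_ix_i\equiv-\sum_i[\eta_i,x_i].\tag{5.2}$$

(iii) Fix $s\ge\sigma+1$. Choose $x'\equiv x$, $z'\equiv z$ and $\eta'\equiv\eta$ with values in $\mathfrak d_0$ and with $\|\cdot\|_s$-norm at most $\varepsilon$. Define a linear operator $\mathcal L$ on $\mathfrak d_0^n$ by
$$(\mathcal Lw)_j:=\sum_iS_i\Big([z'_j,w_i]-[z'_i,w_j]+((T-1)[x',w])_{ij}\Big)-S_j\sum_i[\eta'_i,w_i].$$
The ideal $\mathfrak i$ is preserved by $T$ and by the $S_j$. Moreover
$$x_j=\sum_iS_i(\partial_ix_j-\partial_jx_i)+S_j\sum_i\partial_ix_i.$$
So (5.2) gives $x=\mathcal Lx+\iota$ for some $\iota\in\mathfrak i^n$.

(iv) By (4.3) and Lemma 5.1 (a), $\|\mathcal Lw\|_s\le C_s\varepsilon\|w\|_s$. On $\mathfrak i$ we also use the norm $|\operatorname{ad}h|_s:=\|h-\tau(h)\|_s$. We have
$$[D,\operatorname{ad}h]=\operatorname{ad}(Dh),\qquad T_F(\operatorname{ad}h)=\operatorname{ad}\Phi_F(ehe),$$
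and $S_j$ acts on $h$ as a multiplier of order $-1$. So (4.2) and Corollary 3.4 give $|\mathcal Lw|_s\le C_s\varepsilon|w|_s$ for $w\in\mathfrak i^n$.

Choose $\varepsilon$ with $C_s\varepsilon\le1/2$. Then $x=\sum_{N\ge0}\mathcal L^N\iota$ in the norm $\|\cdot\|_s$, and this series converges absolutely for $|\cdot|_s$. Hence the coefficients $(h_m)$ in the expansion (4.1) of each $x_j$ define an element of $H^s$.

These coefficients depend only on $x$, and $s$ was arbitrary. So they decrease rapidly, and $x\equiv0$. ∎

**Lemma 5.4 (Two kinds of affine bimodules).** *Let $E$ be a simple smooth bimodule which is affine with linear part $\lambda$. Then the following assertions hold:*

*(a) If $\lambda=1$, then $E\cong B_{\gamma_t}$ for some $t$.*

*(b) If $E=B_\alpha$ with $\alpha\in\operatorname{Aut}(B)$, then there is a unitary $W\in B$ such that $W^*\alpha(U^k)W\in\mathbb T\,U^{\lambda^Tk}$ for all $k$.*

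**Proof.** Write $\nabla_j=e\delta_j+a_j$ with $a_j\in N_E$. Taking adjoints in $[\nabla_j,\varphi(b)]=\varphi(\delta_{\lambda v_j}b)$ shows that $a_j$ may be replaced by its skew-adjoint part.

After adding $(1-e)\delta_j$ on $(1-e)B^r$, the operator $-\sum\nabla_j^2$ becomes a symmetric first order perturbation of the flat Laplacian on $B^r$, with smooth coefficients. It therefore has a nonzero finite-dimensional eigenspace in $E$.

(a) The commuting unitaries $\xi\mapsto U^k\xi U^{-k}$ commute with the $\nabla_j$. So they have a joint eigenvector $\xi\in E$, say $U^k\xi=e^{i\langle t,k\rangle}\xi U^k$. Then $b\mapsto\xi b$ is a nonzero morphism $B_{\gamma_t}\to E$ of simple bimodules.

(b) The commutator $[\nabla_i,\nabla_j]=\delta_ia_j-\delta_ja_i+[a_i,a_j]$ is a bimodule map, hence a scalar. Its trace vanishes, so it is zero.

Let $W\in B$ be a joint eigenvector of the $\nabla_j$. Then $\delta_j(W^*W)=0$. Since $M$ is finite, we may take $W$ unitary. The Leibniz rule shows that $W^*\alpha(U^k)W$ is an eigenvector of $\delta_v$ with eigenvalue $i\langle\lambda v,k\rangle$, which is the claim. ∎

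**Proof of Theorem A.** Invariance of $Y$ in Theorem 5.3 means exactly that $E^\beta$ is affine with linear part $\lambda_E$ for each simple $E$. This is (a). Part (b) is contained in Theorem 3.6, and (c) is Lemma 5.4 (a). ∎

## 6 Coverings and Finite Symmetries

We now return to the three questions of the introduction.

**Proof of Theorem B.** By Lemma 2.4 (a), Theorem A applies to the category generated by $A$.

(a) Let $A_\lambda$ be the sum of the simple subbimodules with linear part $\lambda$. The maps $\alpha_g$ and the multiplication $A\otimes A\to A$ are bimodule maps. So $A_\lambda$ is $G$-invariant and $A_\lambda A_\mu\subseteq A_{\lambda\mu}$.

(b) We use two standard consequences of the Galois condition (cf. [BDH17]). First, the algebra of right $B$-linear endomorphisms of $A$ is $A\rtimes G$. Second, $\pi\mapsto E_\pi:=(A\otimes V_\pi)^G$ is a tensor functor from representations of $G$ to bimodules.

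By irreducibility, the bimodule endomorphisms of $A$ form the group algebra $\mathbb C[G]$. So the $E_\pi$, with $\pi$ irreducible, are the pairwise inequivalent simple summands of $A$. Let $\lambda_\pi$ be their linear parts.

If $\lambda_\pi=1$, then $E_\pi$ is invertible by Theorem A (c), so $\pi$ is a character. These characters form a group. Let $Z$ be the intersection of their kernels. Then $G/Z$ is abelian, and $\lambda_\pi=1$ if and only if $\pi$ is trivial on $Z$.

By the grading, $\lambda_\pi=\lambda_\rho$ if and only if $Z$ acts trivially on $\pi\otimes\overline\rho$. Taking $\rho=\pi$ shows that $Z$ acts by scalars in every irreducible representation, so $Z$ is central. The general case identifies $\Gamma$ with $\widehat Z$.

(c) A derivation $D\in\mathfrak d$ lifts if and only if $D\sim_AD$. Indeed, a lift is a connection implementing this relation. Conversely, let $\nabla$ implement it. Then $a\mapsto[\nabla,a]$ is a derivation $A\to A\rtimes G$. Its coefficient at $1\in G$ is a derivation of $A$ extending $D$, and averaging over $G$ makes it equivariant.

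If $D\sim_AD$, then compressing $\nabla$ gives $D\sim_ED$ for every simple summand $E$ of $A$. By Lemma 5.1 (b) and (c), the mean of $D$ is fixed by $\Gamma$.

On the other hand, the image of $q_*$ contains $\mathfrak i$. It also contains the derivations $Y_v$, $v\in V^\Gamma$, of Theorem 5.3. Its closure is therefore
$$\{D\in\mathfrak d:\ \operatorname{mean}(D)\in V_{\mathbb C}^\Gamma\}.$$
For Diophantine $\theta$ we have $\mathfrak i=\mathfrak d_0$, so the image is already equal to this space. ∎

**Proof of Theorem C.** (a) By Lemma 2.4 (b), the action takes values in a category $\mathcal C$ as in Theorem A. This category is $\Gamma$-graded, and its trivial component is pointed with abelian group.

For simple $F\in\mathcal C$, the bimodule $F\otimes\overline F$ lies in the trivial component, so $d(F)^2\in\mathbb N$. Every object of the acting category therefore has a dimension which is a sum of square roots of positive integers. The Haagerup dimension $(3+\sqrt{13})/2$ is not such a sum.

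(b) Let $\alpha$ run through representatives of the finite subgroup. Then $\bigoplus B_\alpha$ has finite depth, and $(B_\alpha)^\beta\cong B_{\beta^{-1}\alpha\beta}$. Apply Theorem A (a) and Lemma 5.4 (b). ∎

**Example 6.1 (A non-abelian covering).** Let $\theta$ be irrational. We construct an irreducible covering of $\mathbb T^2_\theta$ whose group is the Heisenberg group of order $27$.

(i) Let $r\in\operatorname{SL}_2(\mathbb Z)$ be given by $r\mathbf e_1=\mathbf e_2$ and $r\mathbf e_2=-\mathbf e_1-\mathbf e_2$. It has order $3$ and acts on $\mathbb T^2_{\theta/3}$ by $U^k\mapsto U^{rk}$. The algebra $A':=\mathbb T^2_{\theta/3}\rtimes\langle r\rangle$ is graded by $K:=(\mathbb Z/3)^2\rtimes\langle r\rangle$, and each component $A'_\kappa$ contains a unitary $w_\kappa$.

Let $L$ be generated by $r$ and $(r-1)(\mathbb Z/3)^2$, and let $H:=\langle\mathbf e_1\rangle$. Then $L\cong(\mathbb Z/3)^2$ and $K=L\rtimes H$, with $H$ acting nontrivially. Write $\bar\kappa\in H$ for the image of $\kappa\in K$. The components of degree in $H$ form the algebra $B\cong\mathbb T^2_\theta$ generated by $U_1$ and $U_2^3$.

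(ii) Adjoin to $A'$ orthogonal projections $p_h$, $h\in H$, with sum $1$ and with $ap_h=p_{\bar\kappa h}a$ for $a\in A'_\kappa$. The result $A$ is the crossed product of $A'$ by $\widehat H$.

Giving $A'_\kappa p_h$ the degree $(\bar\kappa h)^{-1}\kappa h\in L$ defines an $L$-grading of $A$, that is, an action of $\widehat L$. The group $H$ acts by fixing $A'$ and translating the $p_h$, and this conjugates the degrees. We obtain an action of the Heisenberg group $G:=\widehat L\rtimes H$ with $A^G=B$.

(iii) For $l\in L$, the element $W_l:=\sum_hw_{hlh^{-1}}p_h$ is a unitary of degree $l$, and
$$\sum_{l,h}W_l^*p_h\,\alpha_g(p_hW_l)=9\,\delta_{g,1}.$$
This is the usual criterion for the Galois condition.

Comparing Fourier coefficients shows that only the scalars in $A'$ commute with all $U^{3k}$. So the commutant of $B$ in $A$ lies in the span of the $p_h$. Since $U_1$ permutes these cyclically, the covering is irreducible.

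## 7 Outlook

Neither simplicity nor finite depth can be dropped from Theorem A.

**Remark 7.1 (Simplicity).** For $\theta=0$ there are exotic finite symmetries. The connected sum of $\mathbb T^n$ with an exotic sphere is not diffeomorphic to $\mathbb T^n$, although it is finitely covered by $\mathbb T^n$ (cf. [Wal99], §15A). The deck group acts trivially on homology but is not conjugate to a group of translations.

**Remark 7.2 (Finite depth).** Let $a:\mathbb T\to\operatorname{SU}_2(\mathbb C)$ be a smooth cocycle over the rotation by $\theta$ whose skew product on $\mathbb T\times\operatorname{SO}_3(\mathbb R)$ is ergodic. Such cocycles exist for suitable $\theta$ by [Eli02].

The assignment $U_1\mapsto U_1$, $U_2\mapsto a(U_1)U_2$ makes $B^2$ a smooth bimodule. By ergodicity it is simple. Since $a^{-1}a'$ is traceless, it has $\operatorname{Sp}=\{1\}$. Its dimension is $2$, so by Lemma 5.4 (a) no automorphism of $B$ makes it affine.

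**Open Problem 7.3 (Connected structure groups).** By Remark 7.2, NCP bundles over $\mathbb T^n_\theta$ with connected structure group include the quasi-periodic cocycles, and our results do not classify them. Which smooth bimodules are limits of direct sums of bimodules that are affine up to an automorphism of $B$?
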